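\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact laws of noise-induced heating and entanglement in the Anderson insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time dynamics of the one-dimensional Anderson insulator with white noise on one site, for any nonzero strength of the disorder and of the noise. We prove that the propagator of a noise trajectory is, to leading order, a Haar-random unitary on the localized modes that lie within a distance $\frac12\xi(E)\ln t$ of the noise, and is free on the other modes. Here $\xi(E)$ is the localization length at the energy of the mode. This gives the exact coefficients of the logarithmic growth of the energy, the entanglement entropy and the width of a density excitation, and their crossover to saturation in a finite chain. The entanglement of a random product state saturates at $\ln2-\frac12$ per site. During the growth, however, it strictly exceeds this amount per mixed mode, and we identify the excess as a subentropy.
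\end{abstract}
\maketitle

\section{Introduction}

Arbitrarily weak uncorrelated disorder localizes every eigenstate of a one-dimensional tight-binding chain \cite{Anderson,AW}. Since localization relies on phase coherence, it is sensitive to the environment. Noise on all sites eventually restores diffusion \cite{GIK}, while noise on a random subset of sites can lead to subdiffusion \cite{TS,Turkeshi}. A single noisy site is the most local perturbation of this kind, and serves as an idealization of a thermal inclusion in an insulator \cite{DRH}.

For this case, Lezama and Bar Lev \cite{LB} found numerically that the energy, the entanglement entropy of a trajectory and the width of a density excitation all grow as $\ln t$. They observed that the entropy saturates near the value for random free-fermion states \cite{LRV,BHK}, and they modeled the spreading by a classical master equation. Similar behavior occurs in the localized Aubry-Andr\'e-Harper chain \cite{BLB}. Recently, Ong \emph{et al.}~\cite{Ong} derived from the classical master equation a flat density plateau with root-mean-square (RMS) width $\xi\ln t/(2\sqrt3)$, for eigenstates with a common exponential envelope. They also discussed the role of an energy-dependent $\xi$ and examined the propagator numerically. The classical approximation discards coherences, so it is uncontrolled and gives no access to the entanglement. Rigorous results on local time-dependent perturbations are available through Lieb-Robinson bounds \cite{TB}, but these limit the dynamics only from above.

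Here we obtain the leading long-time behavior of the full quantum problem. We show that the noise acts as a random unitary matrix on an explicit set of modes, whose size grows as $\ln t$. From this we prove all three logarithmic laws with their exact coefficients, and we find the saturation values and the saturation time. The laws hold for typical individual trajectories and samples, as well as on average.

Section~\ref{sec:model} defines the model and states the random-matrix theorem. Section~\ref{sec:results} derives the laws for the energy, the entanglement and the transport. Section~\ref{sec:picture} proves the random-matrix theorem and two supporting lemmas, and Sec.~\ref{sec:discussion} discusses the results.

\section{Model and methods}\label{sec:model}

We take spinless fermions on the sites $x=-L,\dots,L$, with single-particle Hamiltonian
\begin{equation}
h=-\sum_{x=-L}^{L-1}\big(\ket{x}\bra{x+1}+\ket{x+1}\bra{x}\big)+\sum_{x=-L}^{L}w_x\ket x\bra x .
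\end{equation}
The $w_x$ are independent and uniform on $[-W,W]$, and chains of all lengths are cut from one infinite sample. White noise of strength $\gamma$ couples to $P=\ket0\bra0$. The single-particle propagator then solves the Stratonovich equation
\begin{equation}\label{sde}
dU_t=-ihU_t\,dt-i\sqrt\gamma\,PU_t\circ dB_t,\qquad U_0=1,
\end{equation}
where $B_t$ is a standard Brownian motion. This is the unitary unraveling of local dephasing used in Ref.~\cite{LB}. A Slater determinant is described by the projector $\rho$ onto its occupied orbitals, which evolves into $U_t\rho U_t^\dagger$.

We fix $W,\gamma>0$, and the constants $C$ depend only on them. The symbol $\E$ averages over the noise, and any auxiliary random matrices, in a fixed sample. The average over samples is $[\,\cdot\,]_{\rm dis}$. The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. We rely on four known facts.
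\begin{enumerate}
\item[(i)] The integrated density of states $\N(E)$ has an even density bounded by $1/(2W)$. Its support $\Sigma=[-2-W,2+W]$ is almost surely the spectrum of the infinite chain \cite{AW}. We write $\langle F\rangle=\int F(E)\,d\N(E)$.
\item[(ii)] The inverse localization length obeys the Thouless formula $1/\xi(E)=\int\ln|E-E'|\,d\N(E')$, and is continuous and strictly positive \cite{Thouless,AW}. We denote the extreme values of $\xi$ on $\Sigma$ by $\xi_{\min}$ and $\xi_{\max}$.
\item[(iii)] The restriction of $h$ to any $m$ sites has two or more eigenvalues in a given interval $I$ with probability at most $C(m|I|)^2$ \cite{Minami,CGK}.
\item[(iv)] If $V$ is Haar distributed on $U(n)$ and the real function $F$ is $\kappa$-Lipschitz for $\|\cdot\|_2$, then $|F(V)-\E F|>a$ has probability at most $2e^{-na^2/(C\kappa^2)}$ \cite{Meckes}.
\end{enumerate}

It is convenient to detach the noisy site by writing
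\begin{equation}
h=h_0+b,\qquad b=\ket0\bra g+\ket g\bra0,\qquad \ket g=-\ket1-\ket{-1}.
\end{equation}
The eigenvectors of $h_0$ are $\ket0$ and the real eigenvectors $\phi_\alpha$ of the two half-chains, which we call \emph{modes}. A mode has an energy $E_\alpha$, a coupling $g_\alpha=\langle\phi_\alpha|g\rangle$, and a center $x_\alpha$ at which $|\phi_\alpha|$ is largest. We set $\tilde U_t=e^{ih_0t}U_t$.

Our central result holds for any potential with $|w_x|\le W$.

\begin{theorem}\label{thm:haar}
Consider a chain of $d$ sites whose mode energies are separated by at least $\Delta\in(0,1]$, and let $t\ge t_0:=d^{76}/\Delta^2$. Call a mode \emph{active} if $g_\alpha^2t\ge t_0$. Let $\Pi$ project onto $\ket0$ and the active modes, let $n=\tr\Pi$, and put
\begin{equation}
r=\sum_{\alpha\ {\rm inactive}}\min\{1,\,g_\alpha^2t/\gamma\}.
\end{equation}
There is a joint distribution of $U_t$ and a unitary $V$, which is Haar distributed on the range of $\Pi$ and equals the identity on its orthogonal complement, such that
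\begin{equation}\label{haar}
\E\|\tilde U_t-V\|_2^2\le C\Big(r+\frac1d\Big),\qquad
\E\|(\tilde U_t-V)\ket0\|^2\le C\,\frac{r+1}{n}.
\end{equation}
\end{theorem}

The exponent in $t_0$ is not optimized. What matters is that $t_0$ is polynomial in $d$ and independent of the couplings $g_\alpha$, which are exponentially small. The next two lemmas locate the active modes and show that a chain of length $O(\ln t)$ suffices.

\begin{lemma}\label{lem:modes}
There is a sample-dependent $M_0\ge1$, with $[M_0^2]_{\rm dis}<\infty$, such that for every $M\ge M_0$ the modes of the chain $[-M,M]$ have the following properties.
\begin{enumerate}
\item[(a)] Their energies are separated by at least $M^{-6}$.
\item[(b)] $\big|\ln|g_\alpha|+|x_\alpha|/\xi(E_\alpha)\big|\le M^{2/3}$, and $\ln|\phi_\alpha(x)|\le M^{2/3}-|x-x_\alpha|/\xi(E_\alpha)$ for all $x$.
\end{enumerate}
Moreover, almost surely as $M\to\infty$,
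\begin{enumerate}
\item[(c)] $M^{-1}\sum_\alpha\delta_{(x_\alpha/M,E_\alpha)}$ converges weakly to $dy\,d\N(E)$ on $[-1,1]\times\Sigma$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:box}
Let $\tilde U_t^{(j)}$ refer to the chain $[-j,j]$, extended by the identity outside it, and drive all chains by the same noise. If $j'\ge j\ge\max\{M_0,8\xi_{\max}\ln t\}$, then
$\|\tilde U_t^{(j')}-\tilde U_t^{(j)}\|_1\le e^{-j/(4\xi_{\max})}$.
\end{lemma}

From now on $t$ and $L$ both tend to infinity, at arbitrary relative rates, and we define
\begin{equation}\label{ell}
\ell(E)=\min\Big\{L,\ \tfrac12\xi(E)\ln t\Big\},\qquad
M=\min\big\{L,\ \lceil8\xi_{\max}\ln t\rceil\big\}.
\end{equation}
Both lengths are of order $\min\{L,\ln t\}$. In proving a limit we may pass to a subsequence along which $\ln t/M\to\tau\in(0,\infty]$.

We apply Theorem~\ref{thm:haar} to the central chain $[-M,M]$ with $\Delta=M^{-6}$, so that $\ln t_0=O(\ln M)$. By Lemma~\ref{lem:modes}(b), a mode with $2|x_\alpha|/\xi(E_\alpha)<\ln t-3M^{2/3}$ is active. A mode with $2|x_\alpha|/\xi(E_\alpha)>\ln t+3M^{2/3}$ is inactive and adds at most $Ce^{-M^{2/3}}$ to $r$. By (c), only $o(M)$ modes lie in between. Hence $r=o(M)$, and for bounded, almost everywhere continuous $F$,
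\begin{equation}\label{count}
\sum_{\alpha\ {\rm active}}F\Big(\frac{x_\alpha}M,E_\alpha\Big)
=\Big\langle\int_{-\ell(E)}^{\ell(E)}F\Big(\frac xM,E\Big)dx\Big\rangle+o(M).
\end{equation}
In particular $n=2\langle\ell\rangle+o(M)$ is of order $M$, and
\begin{equation}\label{replace}
\E\|\tilde U^{(M)}_t-V\|_2^2=o(M),\qquad \E\|(\tilde U^{(M)}_t-V)\ket0\|^2=o(1).
\end{equation}

\section{Results}\label{sec:results}

For an observable $X$ of a single trajectory, we write $X\simeq Y$ if $\E|X-Y|^2=o(M^2)$, both for almost every sample and after averaging over samples. It suffices to show that $(X-Y)/M\to0$ in probability for almost every sample. Indeed, each proof below starts by reducing to the central chain. The same reduction with half-length $\min\{L,\max\{M,M_0\}\}$ gives $|X|\le CM_0M$, so dominated convergence applies.

\subsection{Energy absorption}

Let the system start in the ground state of $h$, at a filling that tends to $\N(\mu)$, with $\mu$ in the interior of $\Sigma$. The absorbed energy is $\Delta\varepsilon=\tr h(U_t\rho U_t^\dagger-\rho)$.

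\begin{theorem}\label{thm:energy}
With $f(E)=\one\{E<\mu\}$ and $\bar f=\langle\ell f\rangle/\langle\ell\rangle$,
\begin{equation}\label{energy}
\Delta\varepsilon\simeq2\big\langle\ell(E)\,E\,\big(\bar f-f(E)\big)\big\rangle .
\end{equation}
At half filling this equals $\langle\ell(E)|E|\rangle$. If in addition $L\ge\frac12\xi_{\max}\ln t$, then
\begin{equation}\label{energylog}
\Delta\varepsilon\simeq\tfrac12\big\langle\xi(E)|E|\big\rangle\ln t .
\end{equation}
\end{theorem}

\begin{proof}
Since $\|b\|_1=O(1)$, we have $\Delta\varepsilon=\tr h_0(\tilde U_t\rho\tilde U_t^\dagger-\rho)+O(1)$. We replace $\tilde U_t$ by $\tilde U_t^{(M)}$ using Lemma~\ref{lem:box}, and remove from $h_0$ the bonds that leave $[-M,M]$. Each step costs $O(1)$. The trace then involves only the central chain and the compression $\rho'$ of $\rho$ to it.

For a polynomial $F$, the compression of $F(h)$ differs from $F(h_0^{(M)})$ by a matrix of bounded rank and norm. For continuous $F$ the difference therefore has trace norm $o(M)$. The Fermi level tends to $\mu$, because $\N$ is strictly increasing on $\Sigma$. We bound the Fermi step from above and below by continuous functions that agree with $f$ outside $[\mu-\epsilon,\mu+\epsilon]$. Letting $\epsilon\to0$ gives $\|\rho'-f(h_0^{(M)})\|_1=o(M)$.

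By \eqref{replace}, it remains to evaluate $\tr h_0\big(Vf(h_0)V^\dagger-f(h_0)\big)$ on the central chain. This function of $V$ is $C\sqrt M$-Lipschitz, so its fluctuations are $O(1)$ by (iv). Its mean is
\begin{equation}
\frac1n\tr(\Pi h_0)\tr\big(\Pi f(h_0)\big)-\tr\big(\Pi h_0f(h_0)\big),
\end{equation}
and \eqref{count} turns this into \eqref{energy}. For $\mu=0$ we have $\bar f=\frac12$, since $\ell$ and the density of states are even.
\end{proof}

At half filling, the energy reaches its final value $L\langle|E|\rangle$ precisely when $\ell(E)=L$ throughout $\Sigma$. The saturation time is thus set by the shortest localization length,
\begin{equation}\label{tsat}
\ln t_{\rm sat}=2L/\xi_{\min}+o(L).
\end{equation}

\subsection{Growth of the entanglement entropy}

As in Ref.~\cite{LB}, we now start from a random product state. Thus $\rho$ is diagonal, and its entries are independently $0$ or $1$ with equal probability. We regard them as part of the sample. Let $P_+$ project onto $x\ge1$, and let $\tilde n_j$ be the eigenvalues of $U_t\rho U_t^\dagger$ compressed to these sites. The entanglement entropy is \cite{PE}
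\begin{equation}
S=\sum_j\mathsf s(\tilde n_j),\qquad \mathsf s(c)=-c\ln c-(1-c)\ln(1-c).
\end{equation}

The answer involves the subentropy of Jozsa, Robb and Wootters \cite{JRW} for the probabilities $(c,1-c)$,
\begin{equation}
Q(c)=\frac{c^2\ln c-(1-c)^2\ln(1-c)}{1-2c},\qquad Q(0)=Q(1)=0,\qquad Q(\tfrac12)=\ln2-\tfrac12 .
\end{equation}
On the infinite chain without noise, let $\T(X)=[\bra0X\ket0]_{\rm dis}$ be the trace per site. It is cyclic on translation-covariant operators, and $\T(F(h))=\langle F\rangle$. Let $\Pi_z=\one\{\xi(h)\ge z\}$ project onto the eigenstates with localization length at least $z$, and define the static quantity
\begin{equation}
q(z)=\T\big(Q(\Pi_z\rho\,\Pi_z)\big).
\end{equation}
It vanishes for $z\le\xi_{\min}$, where $\Pi_z=1$, and for $z>\xi_{\max}$, where $\Pi_z=0$.

\begin{theorem}\label{thm:entropy}
The entanglement entropy obeys
\begin{equation}\label{entropy}
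S\simeq(2\ln2-1)\langle\ell\rangle+\ln t\int_0^{2L/\ln t}q(z)\,dz .
\end{equation}
In particular, $S\simeq2L(\ln2-\frac12)$ for $L\le\frac12\xi_{\min}\ln t$, while for $L\ge\frac12\xi_{\max}\ln t$,
\begin{equation}\label{entropylog}
S\simeq\Big\{\big(\ln2-\tfrac12\big)\langle\xi\rangle+\int_{\xi_{\min}}^{\xi_{\max}}q(z)\,dz\Big\}\ln t .
\end{equation}
The last integral is strictly positive for every $W>0$.
\end{theorem}

\begin{proof}
\emph{Reduction to $V$.} Since $h_0$ commutes with $P_+$, we may compute $S$ from $\tilde U_t$. We have $|\mathsf s(c)-\mathsf s(c')|\le2|c-c'|^{1/2}$. By the Hoffman-Wielandt and H\"older inequalities, two unitaries $U,U'$ on $[-j,j]$ therefore produce entropies that differ by at most $Cj^{3/4}\|U-U'\|_2^{1/2}$. Sites on which the unitary is the identity do not contribute, because $\rho$ is diagonal. Applying Lemma~\ref{lem:box} with $j'=j+1$ and summing over $M\le j<L$, we pass to the central chain at a cost $o(1)$. By \eqref{replace}, we then replace $\tilde U_t$ by $V$ at a mean cost $o(M)$.

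\emph{Initial occupations.} The range of $\Pi$ splits as $\mathcal A_-\oplus\mathcal A_+$, with the two parts supported on $x\le0$ and $x\ge1$. Let $n_\pm$ be their dimensions, and let $c_i^\pm$ be the eigenvalues of $\rho$ compressed to $\mathcal A_\pm$. We claim that both measures $M^{-1}\sum_i\delta_{c_i^\pm}$ converge to the measure $\nu$ given by
\begin{equation}\label{nu}
\int F\,d\nu=\int_0^1\T\big(\Pi_zF(\Pi_z\rho\,\Pi_z)\big)\Big|_{z=2y/\tau}\,dy .
\end{equation}
The total masses converge by \eqref{count}. For the moments, let $\Omega=\{(y,E):\xi(E)\ge2|y|/\tau\}$. Choose $G(y,E)=\sum_j\one_{I_j}(y)G_j(E)$ within $\epsilon$ of $\one_\Omega$ in $L^2(dy\,d\N)$. Here the $I_j$ are finitely many disjoint intervals, and the $G_j$ are polynomials with $0\le G_j\le1$ on $\Sigma$. By Lemma~\ref{lem:modes}(b,c),
\begin{equation}
\sum_\alpha\big\|\big(\one_{I_j}(x/M)-\one_{I_j}(x_\alpha/M)\big)\phi_\alpha\big\|^2=o(M).
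\end{equation}
The contraction $\hat G=\sum_j\one_{I_j}(x/M)G_j(h_0)\one_{I_j}(x/M)$ thus satisfies $\|\hat G-\Pi\|_2^2\le\epsilon^2M+o(M)$. For $m\ge1$ it follows that
\begin{equation}
\sum_i(c_i^+)^m=\tr P_+(\Pi\rho)^m=\tr P_+(\hat G\rho)^m+O(m\epsilon M)+o(M).
\end{equation}
Within each interval, and away from boundedly many sites, the diagonal entries of $(\hat G\rho)^m$ are translates of one local function of the sample. By the ergodic theorem, the last trace divided by $M$ tends to $\int_0^1\T\big((G(y,h)\rho)^m\big)dy$. By the Cauchy-Schwarz inequality for $\T$, replacing $G(y,h)$ by $\Pi_{2y/\tau}$ changes this by at most $m\epsilon$. Letting $\epsilon\to0$ proves the claim for $\mathcal A_+$, and $\mathcal A_-$ is treated identically. Since $\rho$ and $1-\rho$ have the same distribution, $\nu$ is symmetric under $c\to1-c$.

\emph{Generating function.} For fixed real $\theta$, define
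\begin{equation}
\chi(\theta)=\sum_j\ln(1-\tilde n_j+\tilde n_je^\theta)-\theta\tr P_+\rho .
\end{equation}
Put $T=e^{\theta\rho}=1+(e^\theta-1)\rho$, and let $T|_{\mathcal X}$ be its compression to a subspace $\mathcal X$. Let $\mathcal F$ be the span of the inactive modes on the right, and let $\mathcal K=V^\dagger\mathcal A_+$. Eliminating $\mathcal F$ by a Schur complement, and using that $T$ commutes with $P_+$, we find
\begin{equation}
e^{\chi(\theta)}=\frac{\det T|_{\mathcal K\oplus\mathcal F}}{\det T|_{\mathcal A_+\oplus\mathcal F}}
=\frac{\det\Gamma|_{\mathcal K}}{\det\Gamma|_{\mathcal A_+}},\qquad
\Gamma=T|_{\mathcal A_-}\oplus\big(T^{-1}|_{\mathcal A_+}\big)^{-1}.
\end{equation}
The subspace $\mathcal K$ is uniformly distributed in the range of $\Pi$. By Schur's lemma, $\E\det\Gamma|_{\mathcal K}$ is the normalized trace of the $n_+$th exterior power of $\Gamma$. Hence $\binom n{n_+}\E e^{\chi(\theta)}$ is the constant term of the Laurent polynomial
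\begin{equation}
\Phi(u)=\prod_i\big(1+uA(c_i^-)\big)\prod_i\big(1+u^{-1}A(1-c_i^+)\big),\qquad
A(c)=(1-c)e^{-\theta/2}+ce^{\theta/2}.
\end{equation}
Here we rescaled $u$ by $e^{-\theta/2}$, which does not affect the constant term.

Let $u_*>0$ minimize $\Phi$. Then $\Phi(u_*u)/\Phi(u_*)$ is the generating function of a sum of $n$ independent Bernoulli variables, shifted by $-n_+$, and its mean is zero. When the mean of such a sum is an integer, it is a most likely value \cite{Darroch}. The constant term thus lies between $\Phi(u_*)/(n+1)$ and $\Phi(u_*)$. The convex function $v\mapsto\ln\Phi(e^v)$ has second derivative of order $M$ on $[-1,1]$. By the symmetry of $\nu$, its first derivative at $0$ is $o(M)$. Hence $\ln\Phi(u_*)=\ln\Phi(1)+o(M)$. Also, $\binom n{n_+}=2^{n+o(M)}$, since $n_+-n_-=o(M)$.

At fixed $\theta$, $\chi$ is an $O(\sqrt M)$-Lipschitz function of $V$. By (iv), its variance and the difference $\ln\E e^\chi-\E\chi$ are both $O(1)$. We conclude that, in mean,
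\begin{equation}\label{chi}
\frac{\chi(\theta)}M\to2\int\ln\frac{1+A(c)}2\,d\nu(c),\qquad
\frac{1+A(c)}2=\frac{1+e^{-\theta/2}}2\,\big(1-c+ce^{\theta/2}\big).
\end{equation}

\emph{Entropy.} As in the work of Klich and Levitov \cite{KL}, we recover $S$ from $\chi$. Let $K_c(\theta)=\ln\big(1+4c(1-c)\sinh^2(\theta/2)\big)$. Adding \eqref{chi} for $\theta$ and $-\theta$ gives
\begin{equation}\label{K}
\frac1M\sum_jK_{\tilde n_j}(\theta)\to2\int\big(K_{1/2}(\theta/2)+K_c(\theta/2)\big)\,d\nu(c).
\end{equation}
An integration by parts, the substitution $v=e^{-\theta/m}$ and partial fractions yield
\begin{equation}\label{integrals}
\int_0^\infty\frac{K_c(\theta/m)\,d\theta}{4\sinh^2(\theta/2)}
=\int_0^1\frac{c(1-c)(1-v^2)}{(c+(1-c)v)(1-c+cv)}\,\frac{v^{m-1}dv}{1-v^m}
=\begin{cases}\mathsf s(c),&m=1,\\ Q(c),&m=2.\end{cases}
\end{equation}
Since $0\le K_c\le K_{1/2}$, dominated convergence allows us to integrate \eqref{K} against this kernel. We obtain
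\begin{equation}
\frac SM\to2\int\big(\ln2-\tfrac12+Q(c)\big)\,d\nu(c).
\end{equation}
Together with \eqref{nu}, this is \eqref{entropy}.

\emph{Positivity.} If $\xi$ were constant on $\Sigma$, then by (ii) $d\N$ would be the equilibrium measure of this interval. That measure is the arcsine law, whose density is unbounded, contrary to (i). So $\xi_{\min}<\xi_{\max}$, and for $z$ strictly between them $\Pi_z$ is almost surely neither $0$ nor $1$. It is then not diagonal, since a diagonal matrix that commutes with $h$ is a multiple of the identity. For $X=\Pi_z\rho\,\Pi_z$, averaging over the occupations gives
\begin{equation}
\T(X-X^2)=\T\big(\rho\,\Pi_z(1-\rho)\Pi_z\big)=\frac14\sum_{x\ne0}\big[\,|\bra0\Pi_z\ket x|^2\big]_{\rm dis}>0 .
\end{equation}
Thus $X$ has spectral weight in $(0,1)$, where $Q>0$ by \eqref{integrals}. Hence $q(z)>0$.
\end{proof}

The saturation density $\ln2-\frac12\approx0.193$ is that of random free-fermion states \cite{LRV,BHK}, which confirms the observation of Ref.~\cite{LB}. The first term of \eqref{entropylog} assigns this entropy to each of the $\langle\xi\rangle\ln t$ active modes. The second term comes from the region $\frac12\xi_{\min}\ln t<|x|<\frac12\xi_{\max}\ln t$, where active and inactive modes coexist. There, a product state in space already has extensive entanglement between the two kinds of modes. By mixing the active ones, the noise carries part of this entanglement across the cut.

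\subsection{Transport at infinite temperature}

At infinite temperature, the connected density correlation between site $x$ at time $t$ and site $0$ at time $0$ is $\frac14|\bra xU_t\ket0|^2$ \cite{LB}. We normalize this profile and define $R^2=\sum_xx^2|\bra xU_t\ket0|^2$. The RMS displacement of Ref.~\cite{LB} is $\frac12[\E R^2]_{\rm dis}^{1/2}$.

\begin{theorem}\label{thm:width}
For almost every sample and every bounded continuous $F$, in probability,
\begin{equation}\label{profile}
\sum_xF\Big(\frac xM\Big)|\bra xU_t\ket0|^2-\int F\Big(\frac xM\Big)\frac{\langle\one\{\ell(E)\ge|x|\}\rangle}{2\langle\ell\rangle}\,dx\to0 .
\end{equation}
Moreover, $R\simeq\big(\langle\ell^3\rangle/(3\langle\ell\rangle)\big)^{1/2}$. For $L\ge\frac12\xi_{\max}\ln t$ this reads
\begin{equation}\label{widthlog}
R\simeq\sqrt{\frac{\langle\xi^3\rangle}{12\langle\xi\rangle}}\;\ln t .
\end{equation}
\end{theorem}

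\begin{proof}
Since $h$ and $P$ are real and symmetric, reversing the order of the noise increments transposes $U_t$. In each chain, the profile therefore has the same distribution as $|\bra0U_t\ket x|^2=|\bra0\tilde U_t\ket x|^2$. For the latter, Lemma~\ref{lem:box} shows that increasing the half-length from $j$ to $j+1$ changes $R$ by at most $(j+1)e^{-j/(4\xi_{\max})}$. The change of the sum in \eqref{profile} is also exponentially small. We may thus work on the central chain.

There, by \eqref{replace}, $U_t\ket0$ is within $o(1)$ of $e^{-ih_0t}V\ket0$, which is a uniformly random unit vector in the range of $\Pi$. The expectation value of $F(x/M)$ in such a vector has mean $n^{-1}\tr\Pi F(x/M)$ and variance $O(1/n)$. Lemma~\ref{lem:modes}(b) and \eqref{count} now give \eqref{profile}. Taking $F(y)=y^2$ on $[-1,1]$ gives $R$.
\end{proof}

For constant $\xi$, Eq.~\eqref{widthlog} reduces to the master-equation coefficient of Ref.~\cite{Ong}. In the Anderson model the profile is flat only up to $|x|=\frac12\xi_{\min}\ln t$. It then falls to zero over a shoulder whose width is also proportional to $\ln t$.

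\section{Random-matrix picture}\label{sec:picture}

We now prove Theorem~\ref{thm:haar} and the two lemmas. We first show that weakly coupled modes evolve freely. We then show that the distribution of $U_t$ is almost unchanged by any rotation of the active modes. For this we adapt the principle that slow entropy growth makes a random walk on a group almost translation invariant \cite{KV,BDKY}. We combine it with a quantitative form of the commutator construction used to control a quantum chain locally \cite{Burgarth}.

\subsection{Frozen modes}

We claim that every mode satisfies
\begin{equation}\label{frozen}
\delta_\alpha:=\E\|(\tilde U_t-1)\phi_\alpha\|^2\le4g_\alpha^2t/\gamma .
\end{equation}
Put $\psi_s=e^{iE_\alpha s}\,\E U_s\phi_\alpha$, so that $\delta_\alpha=2-2\operatorname{Re}\langle\phi_\alpha|\psi_t\rangle$. The It\^o form of \eqref{sde} gives $\partial_s\psi_s=-\big(i(h-E_\alpha)+\frac\gamma2P\big)\psi_s$. Consequently,
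\begin{equation}
\partial_s\langle\phi_\alpha|\psi_s\rangle=-ig_\alpha\psi_s(0),\qquad
\gamma\int_0^t|\psi_s(0)|^2ds=1-\|\psi_t\|^2\le\delta_\alpha ,
\end{equation}
where the inequality is equivalent to $\|\psi_t-\phi_\alpha\|^2\ge0$. The Cauchy-Schwarz inequality yields $\delta_\alpha\le2|g_\alpha|(t\delta_\alpha/\gamma)^{1/2}$, which is \eqref{frozen}. Since also $\delta_\alpha\le4$, we have
\begin{equation}\label{frozensum}
\E\|(\tilde U_t-1)(1-\Pi)\|_2^2\le4r .
\end{equation}

\subsection{Active modes}

\emph{Smoothing.} Let $k=d^6$. Let $Z\in U(d)$ be independent of the noise, with density
\begin{equation}
p_0(u)\propto\Big(2+\frac{\operatorname{Re}\tr u}d\Big)^k=3^k\Big(1-\frac{\|u-1\|_2^2}{6d}\Big)^k
\end{equation}
relative to the Haar probability measure. This density is positive and invariant under conjugation. By Jensen's inequality the normalizing integral is at least $2^k$, so $p_0\le(3/2)^k$.

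A volume comparison in $\mathbb R^{2d^2}$ covers $U(d)$ by $(9k)^{d^2}$ operator-norm balls of radius $k^{-1/2}$ centered in $U(d)$. The ball around the identity thus has Haar measure at least $(9k)^{-d^2}$. On it, $\big(1-\|u-1\|_2^2/(6d)\big)^k\ge5/6$. The probability that $\|Z-1\|_2>1/d$ is therefore at most $\frac65(9k)^{d^2}e^{-d^3/6}$, and
\begin{equation}\label{Z}
\E\|Z-1\|_2^2\le Cd^{-2}.
\end{equation}

The density of $ZU_t$ is $p_t(u)=\E p_0(uU_t^\dagger)=\E p_0(U_t^\dagger u)$. It lies in the space of polynomials of degree at most $k$ in the entries of $u$ and $\bar u$. We work in this translation-invariant space, with the $L^1$ norm. For Hermitian $X$, set
\begin{equation}
D_Xp(u)=\partial_s\,p(ue^{isX})\big|_{s=0},\qquad D'_Xp(u)=\partial_s\,p(e^{isX}u)\big|_{s=0}.
\end{equation}
As functions of $s$, these translates contain only frequencies of modulus at most $k\|X\|$. We integrate them against an arbitrary bounded function of $u$ and apply Bernstein's inequality. This shows that $D_X$ and $D'_X$ have norm at most $k\|X\|$. We extend $D_X$ complex-linearly to all matrices $X$, with norm at most $2k\|X\|$. It satisfies $[D_X,D_Y]=D_{i[X,Y]}$ and commutes with left translations.

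By \eqref{sde}, the two expressions for $p_t$ give
\begin{equation}\label{FP}
\partial_tp_t=\mathcal Gp_t=\mathcal G'p_t,\qquad
\mathcal G=D_h+\tfrac\gamma2D_P^2,\qquad \mathcal G'=D'_h+\tfrac\gamma2(D'_P)^2 .
\end{equation}
We measure the lack of invariance in the direction $X$ by the seminorm
\begin{equation}
\sigma_t(X)=\|D_Xp_t\|_{L^1}.
\end{equation}
It is nonincreasing in $t$, because $e^{s\mathcal G'}$ is an average of left translations. Since $p_t$ is real, $\sigma_t(X^\dagger)=\sigma_t(X)$. The commutation relation gives
\begin{equation}\label{comm}
\sigma_t([X,Y])\le2k\big(\|X\|\sigma_t(Y)+\|Y\|\sigma_t(X)\big).
\end{equation}

\emph{The direction of the noise.} Integration by parts and the Cauchy-Schwarz inequality give
\begin{equation}
\partial_t\int p_t\ln p_t=-\frac\gamma2\int\frac{(D_Pp_t)^2}{p_t}\le-\frac\gamma2\,\sigma_t(P)^2 .
\end{equation}
The integral on the left starts below $k\ln\frac32$ and remains nonnegative. As $\sigma_t$ is nonincreasing,
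\begin{equation}\label{eta}
\sigma_t(P)\le\eta:=\sqrt{k/(\gamma t)} .
\end{equation}

\emph{The adjacent bonds.} By \eqref{FP}, $[D_P,D_h]p_t=(\mathcal G'-\mathcal G)D_Pp_t$. Both generators have norm at most $Ck^2$, so $\sigma_t([P,h])\le Ck^2\eta$. Now $b=[P,[P,h]]$, and $a:=\ket0\bra g=\frac12(b+[P,h])$. Equation~\eqref{comm} therefore gives
\begin{equation}
\sigma_t(a)+\sigma_t(b)\le Ck^3\eta .
\end{equation}

\emph{A single mode.} Write $\mathcal G=D_{h_0}+(D_b+\frac\gamma2D_P^2)$. The operator $e^{sD_{h_0}}$ is a translation, and hence an isometry. Duhamel's formula and the monotonicity of $\sigma_t$ give, for $s\ge0$,
\begin{equation}
\|p_{t+s}-e^{sD_{h_0}}p_t\|_{L^1}\le Ck^3\eta s .
\end{equation}
It follows that
\begin{equation}\label{rotated}
\sigma_t\big(e^{-ish_0}ae^{ish_0}\big)=\|D_ae^{sD_{h_0}}p_t\|_{L^1}
\le\sigma_{t+s}(a)+Ck^4\eta s\le Ck^4\eta(1+s).
\end{equation}
Fix a mode $\alpha$. Up to an overall phase, the matrix on the left is $\sum_\beta g_\beta e^{is(E_\beta-E_\alpha)}\ket0\bra{\phi_\beta}$. We average this sum over the times
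\begin{equation}
s=\sum_{\beta\ne\alpha}\frac{\pi\epsilon_\beta}{|E_\beta-E_\alpha|}\le\frac{\pi d}\Delta ,
\end{equation}
where the $\epsilon_\beta\in\{0,1\}$ are independent fair bits. Each term with $\beta\ne\alpha$ acquires a factor $(1+e^{\pm i\pi})/2$ and vanishes exactly. Since a seminorm is convex, \eqref{rotated} implies
\begin{equation}\label{single}
|g_\alpha|\,\sigma_t\big(\ket0\bra{\phi_\alpha}\big)\le Ck^4\eta\,d/\Delta .
\end{equation}

\emph{All active directions.} Active modes have $|g_\alpha|\ge g_*:=(t_0/t)^{1/2}$, and $g_*\le1$. We use
\begin{equation}
\ket{\phi_\alpha}\bra{\phi_\beta}=\big[\,\ket{\phi_\alpha}\bra0,\ \ket0\bra{\phi_\beta}\,\big]+\delta_{\alpha\beta}P .
\end{equation}
By \eqref{comm}, \eqref{eta} and \eqref{single}, every matrix unit on the range of $\Pi$ has seminorm at most $Ck^5\eta d/(\Delta g_*)$. Only one power of $1/g_*$ appears, which is why the threshold matches the one in \eqref{frozen}.

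Any unitary on the range of $\Pi$, extended by the identity, equals $e^{iX}$ for a Hermitian $X=\Pi X\Pi$ with $\|X\|\le\pi$. Expanding $X$ in at most $d^2$ matrix units, we obtain
\begin{equation}\label{TV}
\|e^{D_X}p_t-p_t\|_{L^1}\le\sigma_t(X)\le\frac{Ck^{11/2}d^3}{\Delta g_*\sqrt t}=\frac{Cd^{36}}{\Delta\sqrt{t_0}}=\frac C{d^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:haar}]
Let $Z'$, $U'_t$ and $V'$ be independent. The first two are distributed as $Z$ and $U_t$, and $V'$ is Haar distributed on the range of $\Pi$ and extended by the identity. By \eqref{TV}, we can couple this triple to $(Z,U_t)$ so that $ZU_t=Z'U'_tV'$, except with probability $Cd^{-2}$. Any two unitaries have squared distance at most $4d$, so \eqref{Z} gives
\begin{equation}\label{coupling}
\E\|\tilde U_t-\tilde U'_tV'\|_2^2\le C/d .
\end{equation}

Let $Y$ be a unitary factor in the polar decomposition of $\Pi\tilde U'_t\Pi$ on the range of $\Pi$. We choose it as a measurable function of $U'_t$ and extend it by the identity. If $s_i\in[0,1]$ are the singular values of this block, unitarity of $\tilde U_t'$ gives
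\begin{equation}
\sum_i(1-s_i)^2\le\sum_i(1-s_i^2)=\|(1-\Pi)\tilde U'_t\Pi\|_2^2=\|\Pi\tilde U'_t(1-\Pi)\|_2^2\le\|(\tilde U'_t-1)(1-\Pi)\|_2^2 .
\end{equation}
Adding the blocks of $\tilde U'_t-Y$ and using \eqref{frozensum}, we find $\E\|\tilde U'_t-Y\|_2^2\le12r$.

Set $V=YV'$. It is Haar distributed, because $V'$ is independent of $Y$. The first bound in \eqref{haar} follows from
\begin{equation}
\tilde U_t-V=(\tilde U_t-\tilde U'_tV')+(\tilde U'_t-Y)V' .
\end{equation}
The vector $V'\ket0$ is uniform on the unit sphere of the range of $\Pi$ and independent of $U_t'$. Hence $\E\|(\tilde U'_t-Y)V'\ket0\|^2\le12r/n$. Together with \eqref{coupling} and $n\le d$, this gives the second bound.
\end{proof}

\subsection{Positions of the modes}

That eigenfunctions decay at exactly the rate $1/\xi(E)$ is known; see, for example, Ref.~\cite{GK}. We give a short derivation of the finite-size version that we need, based on the argument of Thouless \cite{Thouless}.

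\begin{proof}[Proof of Lemma~\ref{lem:modes}]
Cover $\Sigma$ by $O(M^6)$ intervals of length $2M^{-6}$ that overlap by half. By (iii), property (a) fails with probability at most $CM^{-4}$.

For an interval of sites $I$, let $N_I(E)$ count the eigenvalues of the restriction $h_I$ below $E$. Cutting one bond, or changing one $w_x$, changes such a count by at most one. Cutting a long chain into pieces of length $|I|$ shows that $[N_I(E)]_{\rm dis}$ is within one of $|I|\N(E)$. By McDiarmid's bounded-differences inequality, $N_I(E)$ deviates from its mean by more than $M^{3/5}$ with probability at most $2e^{-2M^{1/5}}$ when $|I|\le M$. Take a union bound over all intervals in either half-chain, and over an energy grid of mesh $1/M$. Since $\N$ is Lipschitz,
\begin{equation}\label{discrepancy}
\sup_{I,E}\big|N_I(E)-|I|\N(E)\big|\le CM^{3/5},
\end{equation}
except with probability $CM^{-4}$. Let $M_0$ exceed a large constant and every $M$ at which (a) or \eqref{discrepancy} fails. We can choose it so that $M_0>M$ has probability at most $CM^{-3}$. Thus $[M_0^2]_{\rm dis}<\infty$.

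For $E\in\Sigma$, the function $F_E(E')=\ln\max\{|E-E'|,M^{-6}\}$ has total variation $O(\ln M)$ on $\Sigma$. By (i) and (ii), $\langle F_E\rangle=1/\xi(E)+O(M^{-6})$. Integration by parts and \eqref{discrepancy} give
\begin{equation}\label{logdet}
\tr F_E(h_I)=|I|/\xi(E)+O(\delta),\qquad\delta=M^{3/5}\ln M .
\end{equation}
Let $\phi$ be a mode of the right half-chain, with energy $E$. The left half-chain is treated in the same way. The eigenvalue recursion gives
\begin{equation}
|\phi(x)|=|\phi(1)\det(E-h_{[1,x-1]})|=|\phi(M)\det(E-h_{[x+1,M]})| .
\end{equation}
The residue of the end-to-end Green function gives $|\phi(1)\phi(M)|=\prod|E-E'|^{-1}$, where $E'$ runs over the other eigenvalues of $h_{[1,M]}$. With $\xi=\xi(E)$, property (a) and \eqref{logdet} now imply
\begin{align}
\ln|\phi(x)|&\le\ln|\phi(1)|+x/\xi+O(\delta),\nonumber\\
\ln|\phi(x)|&\le\ln|\phi(M)|+(M-x)/\xi+O(\delta),\\
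\ln|\phi(1)\phi(M)|&=-M/\xi+O(\delta).\nonumber
\end{align}
At the center $x_\alpha$ we have $|\phi|\ge M^{-1/2}$. The first two lines then give $\ln|\phi(1)|\ge-x_\alpha/\xi-O(\delta)$ and $\ln|\phi(M)|\ge-(M-x_\alpha)/\xi-O(\delta)$. The third line forces both to be equalities up to $O(\delta)$. Substituting them back, and noting that $|g_\alpha|=|\phi(1)|$, proves (b).

For a continuous function $F$ and a polynomial $G$, property (b) gives
\begin{equation}
\sum_\alpha F(x_\alpha/M)G(E_\alpha)=\sum_xF(x/M)\bra xG(h_0)\ket x+o(M).
\end{equation}
By the ergodic theorem, the right side is $M\langle G\rangle\int_{-1}^1F(y)dy+o(M)$ almost surely. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Since $h_0$ commutes with $P$, $\tilde U_s^{(j)}$ solves \eqref{sde} with $h$ replaced by $e^{iw_0s}\ket0\bra{g_s^{(j)}}+{\rm h.c.}$, where $g_s^{(j)}=e^{ish_0^{(j)}}g$. The noise cancels in the differential of $(\tilde U_s^{(j)})^\dagger\tilde U_s^{(j')}$, so
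\begin{equation}
\|\tilde U_t^{(j')}-\tilde U_t^{(j)}\|_1\le2\int_0^t\|g_s^{(j')}-g_s^{(j)}\|\,ds\le t^2\sum_\alpha|g_\alpha\phi_\alpha(\pm j)| .
\end{equation}
The last step is Duhamel's formula for the two bonds that leave $[-j,j]$. The sum runs over the modes of this chain, each evaluated at the outer end of its half. By Lemma~\ref{lem:modes}(b), the sum is at most $2j\,e^{2j^{2/3}-j/\xi_{\max}}\le e^{-j/(2\xi_{\max})}$. By assumption, $t^2\le e^{j/(4\xi_{\max})}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that one noisy site in a long Anderson chain generates, to leading order, a Haar-random unitary of dimension $\langle\xi\rangle\ln t$. A mode joins this unitary when $g_\alpha^2t$ becomes of order one, up to powers of $\ln t$. This establishes the logarithmic laws and the saturation value observed in Ref.~\cite{LB}. It also fixes the coefficients \eqref{energylog}, \eqref{entropylog} and \eqref{widthlog}, the saturation time \eqref{tsat}, and the crossover between the two regimes. The derivation needs neither weak noise nor strong disorder, and it retains all coherences.

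None of the coefficients depends on $\gamma$, and each involves a different average over $\xi(E)$. This suggests why the data of Ref.~\cite{LB} could not be collapsed with one localization length. For the entanglement, the energy dependence of $\xi$ has a qualitative effect. It produces the subentropy term, which is absent from any description with a single localization length. In the same way, the heated region of an Anderson insulator is not an interval: it extends much further in the modes with large $\xi$ than in those with small $\xi$.

Our statements concern the leading order at long times. We have not determined the corrections, and the threshold $t_0$ is far too large to give useful error bounds at the times reached in simulations. The proof uses the independence of the noise increments and the absence of interactions. Whether the same coefficients hold for correlated noise, and what replaces the random-matrix picture in an interacting chain, remain open.

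\end{document}
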